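# Horizontal composition is a β-redex: a short proof that higher-order proof terms form the free cartesian closed 2-category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirschowitz proved that the proof terms of a higher-order rewrite system, modulo permutation equivalence, form the free cartesian closed 2-category on that system. We give a short direct proof, for the same calculus and arbitrary 2-signatures. We take the horizontal composite of $P$ and $Q$ to be the redex $(\lambda x.P)Q$. Interchange then follows from two axioms, and the remaining laws reduce to ordinary textual substitution. The proof also allows arbitrary extra equations between proof terms.

## 1. Introduction

### Known results

Hirschowitz [H] constructs an adjunction $\mathcal H\dashv\mathcal W$ between 2-signatures and cartesian closed 2-categories. The 2-cells of $\mathcal HX$ are the proof terms over $X$, called *reductions*, modulo permutation equivalence. This extends the correspondence between λ-calculus and cartesian closed categories [LS, C], and builds on the calculi of Hilken [Hi] and Bruggink [B].

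The difficulty is that one reduction cannot be substituted textually into another. The composite $x;x$ is a reduction, but $Q;Q$ usually is not. In [H], substitution $P[Q]$ is therefore defined as a composite of two whiskerings. The proof then:

- makes reductions into a monad $\mathcal L$;
- shows by induction that the two whiskerings commute (the "crucial result" of [H, §5.3]);
- builds a 2-category from each $\mathcal L$-algebra;
- composes two adjunctions.

I know of no other proof for this calculus. Barenbaum and Bonelli [BB] study a closely related calculus, and also prove the commutation by induction [BB, Lemma 4.3]. Fiore and Saville [FS] prove a bicategorical freeness theorem for a different calculus, in which horizontal composition is a constructor and its laws are postulated.

### What is new

The new proof rests on two observations.

1. The redex $(\lambda x.P)Q$ is built from constructors. So it respects permutation equivalence by definition, and it is functorial in $(P,Q)$ by two of the axioms.
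2. Functors of several variables can be compared one variable at a time. When only one argument is a non-identity, β-reduction is textual substitution.

| Task | In [H] | Here |
|---|---|---|
| Monad laws for $\mathcal L$ | prerequisite, stated without proof | not needed; a corollary |
| Whiskerings commute | induction with a long rule case | not needed; a corollary |
| Interchange | six lemmas about $\mathcal L$-algebras | one line |
| Products and exponentials | computed in $\mathcal L^2X$; exponentials left to the reader | the usual βη-calculation |

The whole proof is in §3. Apart from typing, the construction of the cartesian closed 2-category uses no induction on reductions. The soundness check is essentially that of [H, §7.1], and the use of a generic model follows the one-dimensional pattern.

The theorem is proved for any congruence containing permutation equivalence, which includes the 2-theories announced in [H, §4.3]. For completeness, §4 deduces the other two theorems of [H]: the adjunction for $\mathcal L$-algebras, and the comparison with Nipkow's rewrite relation.

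No result of [H] is used. The main proof assumes one textbook fact, which is needed even to define $\mathcal W$: the interpretation of simply typed λ-terms in a cartesian closed category is invariant under βη and turns substitution into composition [LS, C].

## 2. Definitions and statement

### Terms and reductions

*Types* are generated from a set of *sorts* by $1$, $A\times B$ and $B^A$. Given *operations* $c:(A_1,\dots,A_n\vdash A)$, the simply typed *terms*, up to α-conversion, are
$$x,\quad (),\quad c(M_1,\dots,M_n),\quad \lambda x.M,\quad MN,\quad (M,N),\quad \pi M,\quad \pi'M .$$
The relation βη includes the laws for products and for $1$.

A *2-signature* $X$ consists of sorts, operations, and *rules* $r:L\to R$. Here $L,R$ are βη-classes of terms with a common context $x_1:A_1,\dots,x_n:A_n$ and a common type. A morphism maps sorts, operations and rules to sorts, operations and rules, preserving types and boundaries. This defines the category $\mathsf{Sig}$.

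Braces denote ordinary capture-avoiding substitution. Thus $P\{\vec Q\}$ substitutes $\vec Q$ for the variables of the context of $P$, and $P\{Q/y\}$ substitutes for $y$ alone.

*Reductions* $\Gamma\vdash P:M\to N:A$ have a source and a target, both taken modulo βη. They are generated as follows.

- Every term constructor applies to reductions, acting on sources and targets. For example $x:x\to x$. If $P:M\to M'$ and $Q:N\to N'$, then $PQ:MN\to M'N'$.
- If $r:L\to R$ and $P_i:M_i\to N_i:A_i$, then $r(\vec P):L\{\vec M\}\to R\{\vec N\}$.
- If $P:M\to M'$ and $Q:M'\to M''$, then $P;Q:M\to M''$.

In particular, every term $M$ is a reduction $M\to M$. We call each constructor other than variables, $\lambda$ and ";" a *symbol*, and write it $k(\vec P)$.

Let $P:M\to M'$ and $\vec Q:\vec N\to\vec N'$. Call the substitution $P\{\vec Q\}$ *safe* if $P$ is a term or all the $Q_i$ are terms. These are the two whiskerings of [H]. A safe substitution is a reduction $M\{\vec N\}\to M'\{\vec N'\}$, by induction on $P$: boundaries need to match only at ";", and there $\vec N=\vec N'$. For general $P$ and $\vec Q$, put
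$$P[\vec Q]\;=\;P\{\vec N\}\,;\,M'\{\vec Q\}.$$

### Equations

These are the equations of [H, Appendix A]. All well-typed instances are meant, and sources and targets stand for arbitrary representatives of their βη-classes.

- **(Cat)** $(P;Q);S=P;(Q;S)$, and $M;P=P=P;N$ for $P:M\to N$.
- **(β)** $(\lambda y.P)Q=P\{N/y\};M'\{Q/y\}$ for $P:M\to M'$ and $Q:N\to N'$.
- **(Ext)** $\pi(P,Q)=P$, $\ \pi'(P,Q)=Q$, $\ (\pi P,\pi'P)=P$, $\ \lambda y.Py=P$ for fresh $y$, and $P=()$ at type $1$.
- **(Lift)** $\lambda y.(P;Q)=(\lambda y.P);(\lambda y.Q)$, and $k(\vec P;\vec Q)=k(\vec P);k(\vec Q)$ for each symbol $k$ that is not a rule.
- **(Rule)** $L\{\vec P\};r(\vec Q)=r(\vec P;\vec Q)=r(\vec P);R\{\vec Q\}$ for $r:L\to R$.

Here $\vec P;\vec Q$ is componentwise.

A *congruence* is an equivalence relation on parallel reductions that is preserved by all constructors and by injective renamings, including weakening. A *theory* is a congruence containing the equations above. *Permutation equivalence* $\equiv$ is the least theory. Closure under renaming adds nothing to $\equiv$, since the equations are stable under it.

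### Cartesian closed 2-categories

In a 2-category, write $\circ$ for horizontal composition and ";" for vertical composition. Identify each 1-cell with its identity 2-cell. A *cartesian closed 2-category* $\mathcal C$ has chosen data $1$, $(A\times B,\pi,\pi')$ and $(B^A,\mathrm{ev})$ such that the following functors are isomorphisms:
$$\begin{aligned}
\mathcal C(D,1)&\to\mathbf 1,\\
\mathcal C(D,A\times B)&\to\mathcal C(D,A)\times\mathcal C(D,B), &\alpha&\mapsto(\pi\circ\alpha,\ \pi'\circ\alpha),\\
\mathcal C(D,B^A)&\to\mathcal C(D\times A,B), &\alpha&\mapsto\mathrm{ev}\circ\langle\alpha\circ\pi,\pi'\rangle .
\end{aligned}\tag{1}$$
The inverses of the last two are written $\langle-,-\rangle$ and $\mathrm{cur}$. The category $\mathsf{2CCCat}$ consists of the small such $\mathcal C$ and the 2-functors that strictly preserve the chosen data. These 2-functors also preserve pairing and currying.

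By (1), *the objects and 2-cells of $\mathcal C$ form an ordinary cartesian closed category under $\circ$.* So the usual identities hold for 2-cells.

Finite products are bracketed to the left, and a unary product is its factor. We suppress the isomorphism $1\times B\cong B$ when abstracting the only variable of a context.

### Models

A *model* $f$ of $X$ in $\mathcal C$ assigns:

- an object to each sort, and hence objects $[\![A]\!]$ and $[\![\Gamma]\!]$ to types and contexts;
- a 1-cell $f_c:\prod_i[\![A_i]\!]\to[\![A]\!]$ to each operation;
- a 2-cell $f_r:[\![L]\!]\Rightarrow[\![R]\!]$ to each rule.

The signature $\mathcal W\mathcal C$ has the objects of $\mathcal C$ as sorts, all 1-cells of each type as operations, and all 2-cells $[\![L]\!]\Rightarrow[\![R]\!]$ as rules $L\to R$. So a model is exactly a morphism $X\to\mathcal W\mathcal C$.

For $k$ an application or a projection, let $f_k$ be $\mathrm{ev}$, $\pi$ or $\pi'$. For pairing and $()$, let $f_k$ be the identity. Write $p_i$ for the projections of $[\![\Gamma]\!]$, and define $[\![P]\!]=[\![P]\!]_f$ by
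$$[\![x_i]\!]=p_i,\quad [\![k(\vec P)]\!]=f_k\circ\langle[\![\vec P]\!]\rangle,\quad [\![\lambda y.P]\!]=\mathrm{cur}[\![P]\!],\quad [\![P;Q]\!]=[\![P]\!];[\![Q]\!].$$
On terms this is the usual interpretation. By the textbook fact, each clause preserves the property that $P:M\to N$ denotes a 2-cell $[\![M]\!]\Rightarrow[\![N]\!]$. So the last clause makes sense.

We say that $f$ *respects* $\sim$ if $P\sim Q$ implies $[\![P]\!]_f=[\![Q]\!]_f$.

**Theorem 1.** *Let $\sim$ be a theory on a 2-signature $X$.*

- **(a)** *Types, βη-classes of one-variable terms, and $\sim$-classes of one-variable reductions form a cartesian closed 2-category $\mathcal H_\sim$. Its vertical composition is $P;Q$ and its horizontal composition is $P[Q]$.*
- **(b)** *Every model respects $\equiv$.*
- **(c)** *There is a model $u$ in $\mathcal H_\sim$ such that, for parallel reductions, $[\![P]\!]_u=[\![Q]\!]_u$ if and only if $P\sim Q$.*
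- **(d)** *The map $F\mapsto Fu:=\mathcal WF\circ u$ is a bijection from $\mathsf{2CCCat}(\mathcal H_\sim,\mathcal C)$ to the set of models in $\mathcal C$ that respect $\sim$.*

*In particular, $\mathcal HX:=\mathcal H_\equiv$ defines a left adjoint to $\mathcal W:\mathsf{2CCCat}\to\mathsf{Sig}$.*

## 3. Proof of Theorem 1

### (a) The 2-category

**Lemma 2.**

1. *βη-equal terms are $\sim$-equivalent.*
2. *If $P$ or $Q$ is a term, then $(\lambda y.P)Q\sim P\{Q/y\}$.*
3. *If $P\sim P'$ and $\vec N,\vec N'$ are βη-equal lists of terms, then $P\{\vec N\}\sim P'\{\vec N'\}$.*

*Proof.*

1. If $M=_{\beta\eta}M'$, then $M\sim M;M'\sim M'$ by (Cat).
2. If $Q$ is a term, take $N=Q$ in (β). If $P$ is a term, take $M'=P$. In either case one factor is $P\{Q/y\}$ and the other is a term, which (Cat) removes.
3. Repeated use of part 2 gives $P\{\vec N\}\sim(\lambda x_1\dots\lambda x_n.P)N_1\cdots N_n$. Now apply part 1 and congruence. ∎

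The two cases of part 2 are the β-rules that [BB] take as axioms.

Fix a variable $x$. The objects of $\mathcal H_\sim(A,B)$ are the βη-classes of terms $x:A\vdash M:B$. Its morphisms are the $\sim$-classes of reductions between them. It is a category by (Cat), and its identities are the classes of terms. Define
$$P\circ Q\;=\;(\lambda x.P)\,Q .$$
This is well defined on classes because $\sim$ is a congruence, and it equals $P[Q]$ by (β).

*Interchange.* The operation $\circ$ sends terms to terms, so it preserves identities. Two uses of (Lift) give
$$(\lambda x.(P;P'))\,(Q;Q')\ \sim\ \big((\lambda x.P);(\lambda x.P')\big)\,(Q;Q')\ \sim\ (\lambda x.P)Q\,;\,(\lambda x.P')Q' .$$
So $\circ$ is a functor.

*Units.* Lemma 2 gives $x\circ P\sim P\sim P\circ x$.

*Associativity.* Both $(P\circ Q)\circ S$ and $P\circ(Q\circ S)$ are functors of $(P,Q,S)$. Every morphism in a product of three categories is a composite of morphisms with at most one non-identity component. So we may assume that at least two of $P,Q,S$ are terms. Lemma 2 then applies at each step, and
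$$(P\circ Q)\circ S\ \sim\ P\{Q\}\{S\}\ =\ P\{Q\{S\}\}\ \sim\ P\circ(Q\circ S).$$

*Cartesian closure.* Take the projections to be $\pi x$ and $\pi'x$, and take $\mathrm{ev}=(\pi x)(\pi'x)$. A functor that is bijective on the set of all morphisms is an isomorphism. So it suffices to invert the maps (1) on reductions.

The first map is bijective by (Ext). By Lemma 2 the second is $Q\mapsto(\pi Q,\pi'Q)$, and by (Ext) pairing is its inverse.

By Lemma 2 and (Ext), the third map is $Q\mapsto Q\{\pi x\}\,(\pi'x)$. Put $\mathrm{cur}\,P=\lambda y.P\{(x,y)\}$, which is well defined on classes by Lemma 2. The same lemma and (Ext) show that the two maps are inverse:
$$\begin{aligned}
\big(\lambda y.P\{(\pi x,y)\}\big)(\pi'x)&\ \sim\ P\{(\pi x,\pi'x)\}\ \sim\ P,\\
\lambda y.\,Q\{\pi(x,y)\}\,(\pi'(x,y))&\ \sim\ \lambda y.Qy\ \sim\ Q .
\end{aligned}$$
This proves (a).

### (b) Soundness

Fix a model $f$.

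**Lemma 3.** *If $P\{\vec Q\}$ is safe, then $[\![P\{\vec Q\}]\!]=[\![P]\!]\circ q$, where $q=\langle[\![\vec Q]\!]\rangle$.*

*Proof.* This is the usual induction on $P$, with one extra case. Run it first for lists of variables $\vec Q$, which gives weakening, and then in general.

- For a variable, $p_i\circ q=[\![Q_i]\!]$.
- For a symbol, use $\langle\vec\alpha\rangle\circ q=\langle\vec\alpha\circ q\rangle$.
- For $\lambda y$, use $\mathrm{cur}(\alpha)\circ q=\mathrm{cur}(\alpha\circ\langle q\circ\pi,\pi'\rangle)$. By weakening, $\langle q\circ\pi,\pi'\rangle$ interprets the list $\vec Q,y$. This is immediate when the $Q_i$ are variables.
- If $P=P_1;P_2$, then safety makes $q$ a 1-cell. Hence $(\alpha;\alpha')\circ q=(\alpha\circ q);(\alpha'\circ q)$. ∎

For arbitrary $P:M\to M'$ and $\vec Q:\vec N\to\vec N'$, Lemma 3 and interchange in $\mathcal C$ give
$$[\![\,P\{\vec N\};M'\{\vec Q\}\,]\!]\;=\;[\![P]\!]\circ\langle[\![\vec Q]\!]\rangle\;=\;[\![\,M\{\vec Q\};P\{\vec N'\}\,]\!].\tag{2}$$

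Equality of interpretations is a congruence, by the defining clauses and Lemma 3. It remains to check the equations.

- (Cat) holds in the hom-categories of $\mathcal C$.
- (Ext) holds in the cartesian closed category of 2-cells, using weakening for the η-law.
- (Lift) holds because $\mathrm{cur}$ is a functor, as is $f_k\circ\langle-\rangle$ when $f_k$ is a 1-cell.
- For (Rule), put $\alpha=\langle[\![\vec P]\!]\rangle$ and $\alpha'=\langle[\![\vec Q]\!]\rangle$. By Lemma 3, the equation reads
$$([\![L]\!]\circ\alpha);(f_r\circ\alpha')=f_r\circ(\alpha;\alpha')=(f_r\circ\alpha);([\![R]\!]\circ\alpha'),$$
which is interchange.
- The left side of (β) denotes $\mathrm{ev}\circ\langle\mathrm{cur}[\![P]\!],[\![Q]\!]\rangle=[\![P]\!]\circ\langle\mathrm{id},[\![Q]\!]\rangle$. So does the right side, by (2).

This proves (b).

### (c) The generic model

For $r:L\to R$ and $\vec Q:\vec N\to\vec N'$, (Cat) and (Rule) give
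$$r(\vec Q)\ \sim\ r(\vec N;\vec Q)\ \sim\ r(\vec N);R\{\vec Q\}.\tag{3}$$

In $\mathcal H_\sim$, the projections $p_i$ of a finite product are terms in $x$. Let $u$ send each sort to itself, and put $u_k=k(\vec p)$ for operations and rules. The same formula holds for the other symbols, by our choice of structure. We claim that
$$[\![P]\!]_u\sim P\{\vec p\}.\tag{4}$$
We use induction on $P$. We treat terms first, which shows that $u_r$ has the required boundary, and then all reductions.

The cases of variables and ";" are immediate. For an abstraction, the induction hypothesis and Lemma 2 give
$$[\![\lambda y.P]\!]_u\ \sim\ \lambda y.P\big\{\vec p\{\pi(x,y)\},\,\pi'(x,y)\big\}\ \sim\ \lambda y.P\{\vec p,y\}.$$

For a symbol, it suffices to show that $k(\vec p)\circ T\sim k(\vec Q)$, where $T$ is the nested tuple of a list $\vec Q$. By (Ext), $p_i\{T\}\sim Q_i$. If $k$ is not a rule, then $k(\vec p)$ is a term and Lemma 2 applies. For a rule, let $N$ be the source of $T$. Then (β) and (3) give
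$$r(\vec p)\circ T\ \sim\ r(\vec p\{N\});R\{\vec p\{T\}\}\ \sim\ r(\vec p\{T\})\ \sim\ r(\vec Q).$$
This proves (4).

By Lemma 2, $P\sim Q$ implies $P\{\vec p\}\sim Q\{\vec p\}$. For the converse, substitute the tuple $(x_1,\dots,x_n)$ for $x$ and use Lemma 2 again. This proves (c).

### (d) Freeness

*Uniqueness.* A morphism $F:\mathcal H_\sim\to\mathcal C$ preserves everything used in the clauses for $[\![-]\!]$. So $F[\![P]\!]_u=[\![P]\!]_{Fu}$, and $f=Fu$ respects $\sim$ by (c). For $P$ in one variable, (4) says that $[\![P]\!]_u\sim P$. Therefore $F$ is determined by $f$:
$$FA=[\![A]\!]_f,\qquad FP=[\![P]\!]_f.\tag{5}$$

*Existence.* If $f$ respects $\sim$, then (5) is well defined. It preserves ";", identity 2-cells and type constructors by definition, and it preserves $\circ$ by (2). It sends $x$, $\pi x$, $\pi'x$ and $(\pi x)(\pi'x)$ to $\mathrm{id}$, $\pi$, $\pi'$ and $\mathrm{ev}$. So it is a morphism of $\mathsf{2CCCat}$. Finally, $Fu_k=f_k\circ\langle\vec p\rangle=f_k$, so $Fu=f$. This proves (d).

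By (b) and (d), $u:X\to\mathcal W\mathcal HX$ is a universal arrow. Hence $\mathcal H\dashv\mathcal W$, and Theorem 1 is proved. ∎

**Remarks.** By (2) and (c), $P\{\vec N\};M'\{\vec Q\}\equiv M\{\vec Q\};P\{\vec N'\}$. This is the "crucial result" of [H, §5.3].

Together, (Lift) and (Rule) comprise the eight lifting rules of [H]. The proofs of (a) and (c) used only three: abstraction, application, and the second half of (Rule). So (c) holds for the congruence generated without the other five, and by (b) that congruence is all of $\equiv$. Those five rules are therefore redundant.

## 4. The other two theorems of [H]

Nothing in this section is needed for Theorem 1.

### 4.1 Algebras

Let $\mathcal LX$ have the sorts and operations of $X$, and the $\equiv$-classes of reductions as rules. The functor $\mathcal L$ acts on morphisms by relabelling. As in [H], put $\eta(r)=r(\vec x)$. Let $\mu:\mathcal L^2X\to\mathcal LX$ send $S(\vec P)$ to $S[\mu\vec P]$ for each rule $S$ of $\mathcal LX$, and commute with the other constructors.

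By (b), a model $f$ of $X$ extends to a model $f^\sharp$ of $\mathcal LX$, with $f^\sharp_S=[\![S]\!]_f$.

**Corollary 4** ([H, §§5.3, 7.3]). *$(\mathcal L,\mu,\eta)$ is a monad, and $\mathcal V\mathcal C=(\mathcal W\mathcal C,\mathrm{id}^\sharp)$ defines a functor to $\mathcal L$-algebras. This functor has a left adjoint $\mathcal F$. The objects, 1-cells and 2-cells of $\mathcal F(X,h)$ are the types, the one-variable terms modulo βη, and the one-variable rules of $X$.*

*Proof.* For every model $f$ and signature morphism $g$,
$$f^\sharp\eta=f,\qquad f^\sharp\,\mathcal Lg=(fg)^\sharp,\qquad f^\sharp\mu=f^{\sharp\sharp}.\tag{6}$$
The first two are immediate from the defining clauses. The third follows from (2) by induction, for any choice of representatives in $\mu$.

Take $u$ for the theory $\equiv$. By (c), $u^\sharp$ is injective on parallel rules. So the third identity shows that $\mu$ is well defined, and the monad laws can be checked after composing with $u^\sharp$. By (6):

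- both sides of associativity become $u^{\sharp\sharp\sharp}$;
- both sides of each unit law become $u^\sharp$;
- both sides of the naturality of $\mu$ at $g$ become $(ug)^{\sharp\sharp}$.

Naturality of $\eta$ is clear.

Put $a=\mathrm{id}^\sharp$. By (6), $a\eta=\mathrm{id}$ and $a\mu=a^\sharp=a\,\mathcal La$, so $\mathcal V\mathcal C$ is an algebra. Morphisms of $\mathsf{2CCCat}$ preserve interpretations, so $\mathcal V$ is a functor.

Now let $(X,h)$ be an algebra, and define $P\sim Q$ by $hP=hQ$. Let $C(-)$ be a reduction with one hole, and let $\vec y$ be a renaming. Then
$$h\big(C(P\{\vec y\})\big)=h\big(C((hP)(\vec y))\big).$$
To see this, replace each rule $r$ of $C$ by $\eta(r)$. Fill the hole with $P(\vec y)$, regarding $P$ as a rule of $\mathcal LX$. Then apply $h\mu=h\,\mathcal Lh$, using (3) on the left and $h\eta=\mathrm{id}$ on the right. The right side depends only on $hP$, so $\sim$ is a theory.

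Put $\mathcal F(X,h)=\mathcal H_\sim$. Since $h\eta=\mathrm{id}$, the map $h$ identifies $\sim$-classes with rules of $X$. The two compositions become $h(\eta r;\eta s)$ and, by (3), $h(r(\eta s))$. These are the compositions of [H, §7.2].

By (6), a model $f$ is an algebra morphism $(X,h)\to\mathcal V\mathcal C$ exactly when $f^\sharp=fh$. Such an $f$ respects $\sim$. Conversely, suppose $f$ respects $\sim$. Since $P\sim\eta hP$, we get $f^\sharp=f^\sharp\eta h=fh$. So (d) is the required adjunction, with unit $u$. ∎

### 4.2 Nipkow's rewrite relation

Suppose that the type of each rule is a sort, as in a higher-order rewrite system [N]. We use the standard fact that each βη-class has a unique long normal form. Write $M\rightsquigarrow N$ if, for some rule $L\to R$, one obtains $N$ from the long normal form of $M$ by replacing a subterm βη-equal to $L\{\vec S\}$ by $R\{\vec S\}$.

Let $\mathcal RX$ have the objects and 1-cells of $\mathcal HX$, with a single 2-cell $M\to N$ when $M\rightsquigarrow^*N$ and none otherwise.

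**Corollary 5** ([H, §4.1]). *$\mathcal RX$ is a cartesian closed 2-category. There is a locally full cartesian closed 2-functor $\mathcal HX\to\mathcal RX$ that is the identity on objects and 1-cells.*

*Proof.* Let $\sim$ identify all parallel reductions. The quotient map $\mathcal HX\to\mathcal H_\sim$ has the stated properties. It remains to see that $\mathcal H_\sim=\mathcal RX$, that is, that a reduction $M\to N$ exists exactly when $M\rightsquigarrow^*N$. Without product types this is known (see [MN] and [BB, Theorem 3.5]). We include a standard logical-relations argument that covers our setting.

A step is witnessed by $r(\vec S)$ placed in a term context, and steps compose by ";". For the converse, define $M\preceq N$ by induction on the type:

- at a sort, it means $M\rightsquigarrow^*N$;
- at $1$ it always holds, and at a product it is componentwise;
- at $B^A$, it means that $MS\preceq NT$ whenever $S\preceq T$ in an extension of the context.

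A *neutral* term is a variable or some $c(\vec M)$, followed by applications and projections. Call two neutral terms *matched* if they have the same head symbol and shape, and corresponding arguments are related by $\rightsquigarrow^*$. Simultaneous induction on the type gives
$$M,N\text{ matched}\ \Longrightarrow\ M\preceq N\ \Longrightarrow\ M\rightsquigarrow^*N .$$
At a sort, rewrite the arguments in turn. At a product, use both projections. The unit case is trivial. At $B^A$, if $M,N$ are matched and $S\preceq T$, then $MS,NT$ are matched. If $M\preceq N$, then a fresh $y$ satisfies $y\preceq y$, so $My\rightsquigarrow^*Ny$; now abstract over $y$.

We claim that $P:M\to N$ and $\vec S\preceq\vec T$ imply $M\{\vec S\}\preceq N\{\vec T\}$. Use induction on $P$, first for terms. Operations are handled by the displayed implications, and the other term constructors by the definition of $\preceq$.

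Taking $\vec S=\vec T$ to be variables shows that $\preceq$ is reflexive. It is then transitive by induction on types, which handles the case of ";". For $r(\vec P)$, the induction hypothesis gives $\vec U\preceq\vec V$ for the instantiated sources and targets of $\vec P$. The claim for the term $R$ then gives
$$L\{\vec U\}\rightsquigarrow R\{\vec U\}\rightsquigarrow^*R\{\vec V\}.$$
This proves the claim. Taking variables once more gives $M\rightsquigarrow^*N$. ∎
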